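\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\usepackage{braket}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Ot}{\widetilde O}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Parameter Estimation of Gravitational Waves with an Optimal Quantum Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Comparing $N$ samples of gravitational wave data with $K$ templates at all $N$ coalescence times takes about $KN$ operations with the fast Fourier transform. Known quantum algorithms lower this to $\sqrt K\,N$, and simulations of a quantum Metropolis algorithm suggest a polynomial advantage once the likelihood has been tabulated. In this article we determine the advantage when the likelihood has to be computed from the data. We prepare the posterior distribution with $\sqrt K\,N^{3/4}$ queries and gates, using quantum random access memory, up to logarithms and a polynomial in the signal-to-noise ratio. No spectral gap is assumed. The same construction performs a time-marginalized quantum Metropolis step at cost $N^{3/4}$. We then prove that the exponents are optimal for typical Gaussian noise at subpolynomial signal-to-noise ratio. Detecting even one known waveform with unknown arrival time requires $N^{3/4-o(1)}$ quantum queries. For a random bank of $K=N^\kappa$ templates, the quantum time to solution is the classical one raised to the power $(2\kappa+3)/(4\kappa+4)+o(1)$.
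\end{abstract}

\maketitle

\section{Introduction}

Since the first observation of a black hole merger \cite{ligo}, the properties of gravitational wave (GW) sources have been inferred by comparing detector data with large families of model waveforms. Two numbers set the cost of this comparison. One is the number $K$ of templates. The other is the number $N$ of frequency bins, which is also the number of resolvable coalescence times. The fast Fourier transform (FFT) treats all times at once, for a total of $O(KN\log N)$ operations \cite{findchirp}. Both numbers grow as detectors follow signals for longer.

Escrig, Campos, Casares and Martin-Delgado \cite{escrig} proposed a quantum Metropolis algorithm for this problem, later extended in \cite{qbird}. In small simulations, their quantum Total Time to Solution (TTS) grew as the classical one raised to fitted exponents between $0.67$ and $0.95$. Their count covers walk steps only, because the likelihood of every grid point is read from a precomputed table. This leaves open what exponent can be proved, and what exponent is best possible, when the likelihood is part of the cost.

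Rigorous speedups for the full search are known in $K$. Grover search over templates costs $\Ot(\sqrt K N)$ \cite{gao}, as does a version with fewer qubits \cite{miyamoto22}; see also \cite{guohe}. Miyamoto \cite{miyamoto23} evaluates the likelihood inside a quantum walk with about $\sqrt N$ queries, but for one coalescence time, so the walk must still find the time. The quantum Fourier transform places the likelihoods of all times in the amplitudes of one state. However, the maximum finding algorithm of \cite{rattew}, based on nonlinear amplitude transformations \cite{guo}, costs the inverse of the largest amplitude times the inverse of its distance to the next one. Both factors are about $\sqrt N$ here, and the cost is again $N$. In the other direction, the lower bound of \cite{bera} for the related problem of estimating a largest Walsh coefficient is of order $\sqrt N$ at this precision.

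In this manuscript we show that the true cost is $\sqrt K\,N^{3/4}$, up to subpolynomial factors. The algorithm attaches a small quantum chain to each coalescence time and drives all $N$ chains with a single quantum Fourier transform. It balances the cost of preparing a quantum memory against the cost of reading it, as in Ambainis's walk \cite{ambainis}, and it uses spectral gap amplification \cite{somma}. The exponent $3/4$ is familiar from the $k$-distinctness problem \cite{belovs,jeffery,bkt}, which guided both of our bounds. Those results concern repeated entries in a list, and our proofs do not use them.

Section~\ref{sec:model} fixes the inference problem, the computational model and the figure of merit. Section~\ref{sec:setup} builds the algorithm in three modules. Section~\ref{sec:results} gives its complexity, the lower bounds and the TTS exponent. Section~\ref{sec:conclusions} discusses the scope of the results.

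\section{\label{sec:model}Bayesian inference: classical and quantum models}

\subsection{Classical Inference}

Let $N$ be a power of two and $\omega=e^{2\pi i/N}$. We work with whitened data $d\in\mathbb C^N$ in the frequency domain. The index $a\in\{1,\dots,K\}$ runs over a grid of all source parameters except the coalescence time $t\in\mathbb Z_N$. The waveform is $h_{a,t}(k)=h_a(k)\omega^{-kt}$. The noise $n$ has independent standard complex Gaussian entries, with $\E|n_k|^2=1$.

The energy of a grid point is $\|d-h_{a,t}\|^2$. Subtracting it from $\|d\|^2$ gives the log-likelihood ratio
\begin{equation}
\begin{split}
\ell(a,t)&=2\,\mathrm{Re}\,z_{a,t}-\|h_a\|^2,\\
z_{a,t}&=\sum_k\overline{h_a(k)}\,d_k\,\omega^{kt}.
\end{split}
\end{equation}
Our target is the Boltzmann distribution $\pi_\beta\propto e^{\beta\ell}$, encoded as
\begin{equation}
\ket{\pi_\beta}=\sum_{a,t}\sqrt{\pi_\beta(a,t)}\ket a\ket t .
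\end{equation}
At $\beta=1$ this is the posterior for a uniform prior on the grid.

The algorithm is given a number $\Lambda>0$ such that, for all $a,t,k$,
\begin{equation}\label{eq:Lambda}
\max\big\{|\ell(a,t)|,\ \sqrt N|h_a(k)d_k|,\ N|h_a(k)|^2\big\}\le\Lambda .
\end{equation}
For broadband signals $\Lambda$ is small. Suppose that $|h_a(k)|\le\rho/\sqrt N$ for all $a,k$, so that $\rho$ is of the order of the largest signal-to-noise ratio (SNR) when the spectra are roughly flat. Let $d=h_{a_*,t_*}+n$. Then \eqref{eq:Lambda} holds with probability at least $1-\epsilon$ for
\begin{equation}\label{eq:LambdaSNR}
\Lambda=3\rho^2+2\rho\sqrt{\ln(2KN/\epsilon)} .
\end{equation}
To see this, apply $\Pr(|\langle v,n\rangle|>x\|v\|)\le e^{-x^2}$ to the $KN$ waveforms and the $N$ coordinate vectors.

\subsection{Quantum Model and Primitives}

A query returns $d_k$ or $h_a(k)$, and may be made in superposition over the indices. Values are returned to finite precision. Our algorithm needs only logarithmically many bits, and our lower bounds hold for any number of bits.

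Gates are one- and two-qubit gates together with the random access gate of \cite{ambainis}, which swaps a work qubit with an addressed memory qubit. Memory starts in the zero state. The lower bounds count only queries and do not depend on this choice. We put
\begin{equation}
L=1+\beta\Lambda,
\end{equation}
and $\Ot$ hides powers of $\log(KNL/\epsilon)$, where $\epsilon$ is the final error.

A unitary $U$ \emph{encodes} an operator $A$ if $A=\widetilde\Pi U\Pi$ for given projectors $\Pi,\widetilde\Pi$. It encodes a vector when $\Pi$ has rank one. To \emph{flag} a subspace is to flip a qubit conditionally on it. We use the following results of Gily\'en, Su, Low and Wiebe \cite{gslw}. One ``use'' means $O(1)$ applications of $U$, $U^\dagger$ and the flags of the two projectors.
\begin{enumerate}
\item[(Q1)] If the nonzero singular values of $A$ are at least $g$, its kernel can be flagged to error $\epsilon$ with $O(g^{-1}\log\frac1\epsilon)$ uses.
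\item[(Q2)] If $U$ encodes a vector $v$ with $\|v\|\ge g$, then $v/\|v\|$ can be prepared to error $\epsilon$, including its phase, with $O(g^{-1}\log\frac1\epsilon)$ uses.
\item[(Q3)] If $G\ge1$ and $G\|A\|\le1/2$, then $GA$ can be encoded to error $\epsilon$ with $O(G\log\frac G\epsilon)$ uses.
\end{enumerate}
Products of encoded operators, and linear combinations with coefficients of total modulus at most one, are encoded in the usual way. Errors add along a circuit, so we run each subroutine at inverse polynomial accuracy. This affects only logarithmic factors.

\subsection{Figure of Merit: the Total Time to Solution}

The TTS of \cite{lemieux,escrig} counts the walk steps, over all repetitions, needed to reach success probability $0.9$. We keep this target and charge for all the work. Thus $\mathrm{TTS}_{\rm q}$ and $\mathrm{TTS}_{\rm c}$ denote the least number of queries and gates with which any quantum or classical algorithm outputs the true pair $(a_*,t_*)$ with probability at least $0.9$. The scaling exponent is $\log\mathrm{TTS}_{\rm q}/\log\mathrm{TTS}_{\rm c}$.

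\section{\label{sec:setup}Algorithm Setup}

Define
\begin{equation}
\begin{gathered}
y_0=\beta\Lambda+\ln(KN)+1,\qquad M=4y_0,\\
Z(y)=\sum_{a,t}e^{\beta\ell(a,t)-y}.
\end{gathered}
\end{equation}
We call $y\in[-y_0,y_0]$ a \emph{ceiling} if $Z(y)\le e^{-1}$. In particular, $y_0$ is a ceiling. In this section we fix a ceiling $y$ and a template $a$. All circuits can be controlled on both.

The goal is to encode the vector with entries $e^{(\beta\ell(a,t)-y)/2}$. We write these entries as $f(u_t)$, where
\begin{equation}
u_t=1-\frac{y-\beta\ell(a,t)}M,\qquad f(u)=e^{M(u-1)/2}.
\end{equation}
Since $y$ is a ceiling, $1\le y-\beta\ell\le2y_0$, and
\begin{equation}\label{eq:urange}
\frac12\le u_t\le1-\frac1M,\qquad\sum_tf(u_t)^2\le e^{-1}.
\end{equation}
The construction has two parameters,
\begin{equation}
p=\lceil M\ln(N/\epsilon)\rceil=\Ot(L),\qquad s=\tfrac14(pN)^{-1/4}.
\end{equation}
If $p>N$, a reversible FFT reaches the goal at cost $\Ot(N)=\Ot(L)$. We therefore assume $p\le N$, which gives $s^2p\le1/16$.

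\subsection{The Fourier Module}

This module encodes the vector $\frac12\ket u$, where
\begin{equation}
\ket u=N^{-1/2}\sum_tu_t\ket t .
\end{equation}
Let $\ket+$ be the uniform superposition. By \eqref{eq:Lambda}, we can multiply its $k$th amplitude by $\sqrt N\,\overline{h_a(k)}d_k/\Lambda$ with $O(1)$ queries and a controlled rotation. A quantum Fourier transform then gives an encoding of
\begin{equation}
\ket z=\frac1{\Lambda\sqrt N}\sum_tz_{a,t}\ket t .
\end{equation}
The conjugate circuit encodes $\ket{\bar z}$. The scalar $\|h_a\|^2/\Lambda$ is the average over $k$ of $N|h_a(k)|^2/\Lambda\le1$, so it too is encoded with $O(1)$ queries. Finally,
\begin{equation}
\ket u=\Big(1-\frac yM\Big)\ket++\frac{\beta\Lambda}M\Big(\ket z+\ket{\bar z}-\frac{\|h_a\|^2}\Lambda\ket+\Big).
\end{equation}
The four coefficients have total modulus at most $5/4+3/4=2$. Hence $\frac12\ket u$ is encoded at cost $\Ot(1)$.

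\subsection{The Memory Module}

To each time $t$ we assign a memory site with an empty state $\ket\varnothing$ and levels $\ket0,\dots,\ket{p-1}$. Let $P$ project onto the numbered levels, and let $S=\sum_{j<p-1}\ket{j+1}\bra j$. On site $t$ define
\begin{equation}
A_t=P-u_tS-s\ket0\bra\varnothing .
\end{equation}
The equation $A_tv=0$ says that $v_0=sv_\varnothing$ and $v_{j+1}=u_tv_j$. Its normalized solution is
\begin{equation}
\begin{gathered}
\ket{\phi_t}=\frac1{\sqrt{w(u_t)}}\Big(\ket\varnothing+s\sum_{j<p}u_t^j\ket j\Big),\\
w(u)=1+s^2\sum_{j<p}u^{2j}.
\end{gathered}
\end{equation}
The product $\ket{\Phi_s}=\bigotimes_t\ket{\phi_t}$ therefore holds the powers of all the $u_t$, each with a small amplitude. The state $\Phi_0$ is the empty memory.

\begin{lemma}\label{lem:memory}
For $0\le s'\le s$, the state $\Phi_{s'}$ can be flagged at cost $\Ot(p\sqrt N)$. The state $\Phi_s$ can be prepared at cost $\Ot(p^{5/4}N^{3/4})$.
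\end{lemma}

\begin{proof}
On the numbered levels, $P-u_tS$ has inverse $\sum_{j<p}u_t^jS^j$, whose norm is at most $p$. Thus
\[
A_tA_t^\dagger\succeq(P-u_tS)(P-u_tS)^\dagger\succeq p^{-2}P,
\]
and the nonzero singular values of $A_t$ are at least $1/p$. Consider
\begin{equation}
\mathcal A=N^{-1/2}\sum_t\ket t\otimes A_t .
\end{equation}
The terms of $\mathcal A^\dagger\mathcal A=N^{-1}\sum_tA_t^\dagger A_t$ act on different sites. So $\Phi_s$ spans the kernel of $\mathcal A$, and the nonzero singular values of $\mathcal A$ are at least $1/(p\sqrt N)$.

The only part of $\mathcal A$ that depends on the input is $N^{-1/2}\sum_tu_t\ket t\otimes S_t$. To encode half of it, run the Fourier module and apply $S$ to the site addressed by $t$. The other two parts use $\ket+$ as the address. Hence $\mathcal A/4$ is encoded at cost $\Ot(1)$, and (Q1) flags $\Phi_s$. The same argument applies with $s'$ in place of $s$.

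For the preparation, raise the parameter from $0$ to $s$ in $J=\lceil s\sqrt{pN}\rceil=O((pN)^{1/4})$ equal steps. Each $\phi_t$ rotates in a fixed plane, by an angle at most $s\sqrt p/J\le N^{-1/2}$ per step. Consecutive product states thus have overlap at least $(1-\frac1{2N})^N\ge\frac12$. Each step is performed by (Q2), with $U=I$ and the flags of the two states.
\end{proof}

\subsection{The Readout Module}

We now combine the stored powers into the exponential $f$ and leave the memory as we found it.

\begin{lemma}\label{lem:readout}
The vector $\frac12\sum_tf(u_t)\ket t$ can be encoded to error $O(\epsilon)$ at cost $\Ot(L^{5/4}N^{3/4})$.
\end{lemma}

\begin{proof}
Expand $f(u)w(u)=\sum_{j\ge0}c_ju^j$. The coefficients are nonnegative and sum to $w(1)\le2$. They dominate the coefficients of $f$, which are Poisson weights of mean $M/2$. Since $p\ge M$, Markov's inequality gives $\sum_{j<p}c_j\ge1/2$. Define the unit vector
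\[
\ket\star=C^{-1}\sum_{j<p}c_j\ket j,\qquad\frac1{2\sqrt p}\le C\le2,
\]
and the operator
\begin{equation}
D=\sum_t\ket t\otimes\big(\ket\varnothing\bra\star\big)_t .
\end{equation}
Because $\Phi_s$ is a product state,
\begin{equation}\label{eq:readout}
(I\otimes\bra{\Phi_s})D\ket{\Phi_s}=\frac sC\sum_t\frac{\sum_{j<p}c_ju_t^j}{w(u_t)}\ket t .
\end{equation}
By \eqref{eq:urange}, each fraction in the sum differs from $f(u_t)$ by at most $2e^{-p/M}\le2\epsilon/N$.

The operator $D^\dagger D=n_\star$ counts the sites in state $\star$. In $\Phi_s$, the sites are in this state independently, with probabilities
\[
|\langle\star|\phi_t\rangle|^2\le4ps^2w(u_t)f(u_t)^2\le f(u_t)^2 .
\]
These sum to less than one, so $\Pr(n_\star\ge j)\le1/j!$. Let $D_R$ be $D$ composed with the projector onto $n_\star\le R$. Then
\[
\|(D-D_R)\Phi_s\|^2\le\sum_{j>R}\frac j{j!}\le\frac2{R!}.
\]
With $R=O(\log\frac1{s\epsilon})$, replacing $D$ by $D_R$ changes \eqref{eq:readout} by at most $s\epsilon$.

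To encode $D_R/\sqrt R$, keep a binary tree whose nodes count the starred sites below them. Whenever any module acts on a site, it subtracts the indicator $\ket\star\bra\star$ from the ancestors of that site before acting, and adds it back afterwards. This costs $\Ot(1)$, since $\ket\star$ can be prepared from a stored table of $O(p)$ angles \cite{groverrudolph}. In a site basis containing $\ket\star$, the tree is a function of the configuration, so it records no history.

Now read $n_\star$ from the root and attach the amplitude $\sqrt{n_\star/R}$, or zero if $n_\star>R$. Descend the tree to prepare the uniform superposition of starred addresses. Exchange $\ket\star$ and $\ket\varnothing$ at the addressed site. This encodes $D_R/\sqrt R$ at cost $\Ot(1)$.

Include $\ket{\Phi_s}\bra{\Phi_s}$ in both projectors of this encoding. By \eqref{eq:readout}, the encoded vector is
\[
\frac s{C\sqrt R}\Big(\sum_tf(u_t)\ket t+O(\epsilon)\Big).
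\]
Rescale it by $C\sqrt R/(2s)$, using (Q3) if this factor exceeds one. This is allowed by \eqref{eq:urange}. It takes $\Ot(1/s)$ flags of $\Phi_s$, at total cost $\Ot(p\sqrt N/s)=\Ot(p^{5/4}N^{3/4})$. Finally, prepare $\Phi_s$ before this circuit and undo the preparation after it. The projectors then refer to the empty memory, which Lemma~\ref{lem:memory} also flags.
\end{proof}

The origin of the exponent is now visible. Apart from powers of $p$, preparing the memory costs $sN$ and reading it costs $\sqrt N/s$. The two costs meet at $s=N^{-1/4}$.

\section{\label{sec:results}Complexity Results}

\subsection{Posterior Sampling and Metropolis Steps}

\begin{theorem}\label{thm:upper}
For all data and templates satisfying \eqref{eq:Lambda}, and any $\beta\ge0$, a unitary circuit prepares $\ket{\pi_\beta}$ to error $\epsilon$, with its workspace restored, using
\begin{equation}
\Ot\big(L^{9/4}\sqrt K\,N^{3/4}\big)
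\end{equation}
queries and gates.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:readout} to a uniform superposition of templates. For a ceiling $y$, this encodes
\begin{equation}\label{eq:full}
\sqrt{Z(y)/(4K)}\;\ket{\pi_\beta}.
\end{equation}
Amplitude estimation \cite{bhmt} distinguishes $Z(y)\le e^{-3}$ (``small'') from $Z(y)\ge e^{-2}$ (``large'') with $\Ot(\sqrt K)$ uses and negligible failure probability. Either answer is allowed in between.

Start at $y=y_0$. If the answer is ``small'', then $Z(y-1)<e^{-1}$, and we repeat with $y-1$. The inequality $Z(y)\le e^{-1}$ forces $y\ge1-\beta\Lambda$. So every value visited is a ceiling, and the answer ``large'' occurs within $O(y_0)=\Ot(L)$ rounds. At that point $Z(y)>e^{-3}$, and (Q2) turns \eqref{eq:full} into $\ket{\pi_\beta}$ with $\Ot(\sqrt K)$ further uses.

Run the search for $y$ coherently, and prepare the final state in separate registers. Up to the stated error, this state does not depend on which $y$ was found. The search can therefore be reversed, which restores the workspace.
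\end{proof}

By \eqref{eq:LambdaSNR}, a posterior sample costs $\Ot((1+\rho)^{9/2}\sqrt K N^{3/4})$, however many modes the posterior has. If only a near-maximum is wanted, take $\beta=\ln(KN/\epsilon)/(x\Lambda)$ with $0<x<1$. Points with $\ell<\max\ell-x\Lambda$ then have total weight at most $\epsilon$. The cost becomes $\Ot(x^{-9/4}\sqrt KN^{3/4})$, with no power of the SNR.

For very large grids one can replace the search over $a$ by a Metropolis walk, as in \cite{escrig}. Let $Z_a(\beta)=\sum_te^{\beta\ell(a,t)}$ be the time-marginalized likelihood. As in \cite{lemieux}, the proposal applies a uniformly random member of a fixed set of efficiently computable involutions of the grid.

\begin{corollary}\label{cor:walk}
Let $J=\lceil\Lambda\rceil$. Suppose that the Metropolis chains for the weights $Z_a(j/J)$, $j=0,\dots,J$, have spectral gaps at least $\Delta$. Then $\ket{\pi_1}$ can be prepared at cost
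\[
\Ot\big((1+\Lambda)^{13/4}N^{3/4}/\sqrt\Delta\big),
\]
where $\Ot$ also hides powers of $\log(1/\Delta)$.
\end{corollary}

\begin{proof}
For a proposal $a\to b$, apply Theorem~\ref{thm:upper} to the two-template bank $(a,b)$, with the coin qubit as template index. Conditionally on the coin, erase the time register with the inverse circuit for the selected template alone. The coin is left in the state
\[
\sqrt{\frac{Z_a}{Z_a+Z_b}}\ket0+\sqrt{\frac{Z_b}{Z_a+Z_b}}\ket1 .
\]
This gives a step of the coined walk of \cite{lemieux}, with Barker's acceptance rule \cite{barker}, at cost $\Ot(L^{9/4}N^{3/4})$. Barker's acceptance probability is at least half of the Metropolis one. Comparing Dirichlet forms, the lazy version of this chain has gap at least $\Delta/4$.

Between consecutive temperatures, each $Z_a$ changes by a factor of at most $e$. Consecutive stationary states therefore have overlap at least $1/e$, and the first one is uniform. Under these conditions, quantum simulated annealing prepares the last state in $\Ot(J/\sqrt\Delta)$ walk steps \cite{wocjan}. One more use of Theorem~\ref{thm:upper}, with $K=1$, restores the time register.
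\end{proof}

\subsection{Optimality in the Data Length}

The next result holds for every broadband waveform, even one that the algorithm knows completely. The only randomness in the input is the detector noise and the arrival time.

\begin{theorem}\label{thm:lower}
For each $\vartheta\in(0,1/4)$ there is $\vartheta'>0$ with the following property. Let $|h(k)|\le N^{\vartheta'-1/2}$ for all $k$, and consider a quantum algorithm making $T\le N^{3/4-\vartheta}$ queries to $d$. Let $P_t$ be its acceptance probability when $d_k=h(k)\omega^{-kt}+n_k$, and $P_\varnothing$ its acceptance probability when $d=n$. Then
\begin{equation}
\frac1N\sum_t|P_t-P_\varnothing|\longrightarrow0\qquad(N\to\infty),
\end{equation}
uniformly in $h$ and in the algorithm.
\end{theorem}

In particular, such an algorithm cannot guess even the parity of a uniformly random $t$ with probability above $1/2+o(1)$.

The proof uses the polynomial method \cite{beals}. We insert a signal at each time with weight $\mu$ and show that the acceptance probability behaves like a polynomial in $\mu$ of degree about $T^2/N$, far below the usual degree $T$. The lemma responsible for this combines Maurey's sampling argument, as used in \cite{rv}, with the halving algorithm of online learning \cite{littlestone}.

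For a complex measure $\nu$ on $\mathbb R$, write $\|\nu\|$ for its total variation norm and $\hat\nu(\xi)=\int e^{i\xi z}d\nu(z)$. Let $\gamma_r$ be the normal law with mean $r$ and variance one, and let $\gamma=\gamma_0$. Regard $e_t=(\omega^{-kt}/\sqrt N)_k$ as a vector in $\mathbb R^{2N}$. These vectors are orthonormal, and their entries are at most $N^{-1/2}$ in modulus. For a bounded function $F$ on $\mathbb R^{2N}$, define
\begin{equation}
\langle F;(\nu_t)\rangle=\int\E F\Big(\sum_tz_te_t+g_\perp\Big)\prod_td\nu_t(z_t),
\end{equation}
where $g_\perp$ is standard Gaussian on the orthogonal complement of the $e_t$.

Call $\nu$ \emph{$\delta$-tame} if $\|\nu\|\le2$ and, for each $m\in\mathbb R$, some measure $\alpha$ with $\|\alpha\|\le1$ satisfies $\hat\alpha=\hat\nu$ on $[m-\delta,m+\delta]$.

\begin{lemma}\label{lem:product}
Let $0<W\le N$ and $1/N\le\delta\le1$. Let $F$ be continuous with $|F|\le2$, and suppose that its distributional Fourier transform is supported in $\mathcal C=\{v:\|v\|_1\le W\}$. If every $\nu_t$ is $\delta$-tame, then
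\begin{equation}
|\langle F;(\nu_t)\rangle|\le\exp\Big[O\Big(\Big(1+\frac{W^2}{N\delta^2}\Big)\ln^3N\Big)\Big].
\end{equation}
\end{lemma}

\begin{proof}
We use the fact that $F$ integrates to zero against any finite measure whose transform vanishes near $\mathcal C$. Indeed, take an even Schwartz function whose transform is one near $\mathcal C$ and is supported where that of the measure vanishes. Convolution with it fixes $F$ and annihilates the measure.

\emph{A small net.} Each $v\in\mathcal C$ is the mean of a random vector that equals zero or $\pm W$ times a coordinate vector. Let $v'$ average $b=\lceil2W^2\ln(4N)/(N\delta^2)\rceil$ independent copies. By Hoeffding's inequality, $|(v-v')\cdot e_t|\ge\delta$ has probability at most $1/(2N)$ for each $t$. The possible averages thus form a set $\mathcal V\subset\mathcal C$ of size at most $(4N+1)^b$, and every $v\in\mathcal C$ has some $v'\in\mathcal V$ with
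\begin{equation}\label{eq:net}
|(v-v')\cdot e_t|<\delta\quad\text{for all }t .
\end{equation}

\emph{Splitting one factor.} Given $t$ and $|m|\le\sqrt N$, take $\alpha$ from the definition of tameness and put $\tau=\nu_t-\alpha$. Then $\|\tau\|\le3$, and $\hat\tau=0$ on $[m-\delta,m+\delta]$. The triangle function of height one, center $m+j\delta$ and half-width $\delta$ is the transform of a modulated Fej\'er kernel, which has norm one. Convolve $\tau$ with the sum of these kernels over $1\le\pm j\le3N^2$ to obtain $\tau^\pm$. The triangles form a partition of unity, so
\begin{equation}\label{eq:split}
\nu_t=\alpha+\tau^++\tau^-+\tau^0,\qquad\|\tau^\pm\|\le9N^2 ,
\end{equation}
where $\hat\tau^+=0$ on $(-\infty,m+\delta]$, $\hat\tau^-=0$ on $[m-\delta,\infty)$, and $\hat\tau^0=0$ on $[m-3N,m+3N]$. Since $|v\cdot e_t|\le\sqrt N$ on $\mathcal C$, any product containing $\tau^0$ contributes zero.

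\emph{Halving.} Expand the factors one at a time. Each partial term carries a set $V\subset\mathcal V$, initially $\mathcal V$. At factor $t$, apply \eqref{eq:split} with $m$ a median of the values $v'\cdot e_t$, $v'\in V$. In the $\alpha$ branch, keep $V$. In the $\tau^+$ branch, keep only the points with $v'\cdot e_t>m$. In the $\tau^-$ branch, keep only those with $v'\cdot e_t<m$. Stop expanding a term if its set becomes empty.

Such a term contributes zero. To see this, fix $v\in\mathcal C$ and its net point $v'$. This point was removed at some factor $t$, say in a $\tau^+$ branch. Then $v'\cdot e_t\le m$, so $v\cdot e_t<m+\delta$ by \eqref{eq:net}, and the transform of the term vanishes near $v$. The $\tau^-$ case is symmetric.

Each $\tau^\pm$ branch at least halves $V$. A surviving term therefore has at most $D_0=\lfloor\log_2|\mathcal V|\rfloor$ such factors, and it is determined by their positions and signs. Its other factors have norm at most one. The total is at most
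\[
2\sum_{j\le D_0}\binom Nj(18N^2)^j\le2(1+18N^3)^{D_0},
\]
and $D_0=O(b\ln N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Set
\begin{gather*}
\eta=\vartheta/8,\qquad q=\lceil3/\eta\rceil,\qquad\vartheta'=\eta/(2q),\\
\lambda=N^{-\eta},\qquad r=2N^{\vartheta'}.
\end{gather*}
Then $\lambda^q\le N^{-3}$ and $r^q=O(\lambda^{-1/2})$. Constants may depend on $\vartheta$, and $N$ is large. It suffices to prove
\begin{equation}\label{eq:goal}
\Big|\sum_{t\in H}(P_t-P_\varnothing)\Big|=o(N)
\end{equation}
uniformly over subsets $H\subset\mathbb Z_N$.

\emph{Step 1: a band-limited acceptance function.} Let $X$ be data for the flat waveform with entries $N^{\vartheta'-1/2}$. Data for $h$ can be simulated as
\[
d_k=b_kX_k+\sqrt{1-|b_k|^2}\,n'_k,\qquad b_k=N^{1/2-\vartheta'}h(k),
\]
with independent noise $n'$. We fix $n'$ and average over it at the end. Each query then returns a function of one $X_k$.

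Put $x=2X\in\mathbb R^{2N}$. Then $x=re_t+g+g'$ with a signal and $x=g+g'$ without one, where $g,g'$ are independent standard Gaussian vectors. The acceptance probability $\mathcal P(x)$ has degree at most $2T$ in the indicators of the possible query answers \cite{beals}. It is therefore a finite sum of bounded functions, each depending on at most $4T$ real coordinates.

Fix a smooth even real function $\chi$ supported in $[-1,1]$ and equal to one on $[-\frac12,\frac12]$. Let $\tilde\gamma$ have transform $e^{-\xi^2/2}\chi(\xi/\ln N)$. The inequality $\|\varphi\|_1=O(\|\hat\varphi\|_2+\|\hat\varphi'\|_2)$ gives $\|\tilde\gamma-\gamma\|=O(N^{-2})$. Define $F=\mathcal P*\tilde\gamma^{\otimes2N}$. It is real, and uniformly within $O(1/N)$ of $\mathcal P*\gamma^{\otimes2N}$. Hence
\begin{equation}\label{eq:PF}
\begin{split}
P_t&=\E F(g+re_t)+O(1/N),\\
P_\varnothing&=\E F(g)+O(1/N).
\end{split}
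\end{equation}
Each frequency of $F$ has at most $4T$ nonzero entries, each at most $\ln N$ in modulus. Lemma~\ref{lem:product} thus applies with $W=4N^{3/4-\vartheta}\ln N$.

\emph{Step 2: removing the low frequencies of the signal.} The measure built here plays the role of the dual polynomial in \cite{bkt}. With $\mathrm{He}_j$ the probabilists' Hermite polynomials, let
\[
Q(z)=\sum_{j<q}\frac{r^j}{j!}\mathrm{He}_j(z),\qquad\sigma_0=\gamma_r-Q\gamma .
\]
Since $\int\mathrm{He}_j\,d\gamma_r=r^j$, all moments of $\sigma_0$ of order below $q$ vanish. Also $\int(1+|z|^q)\,d|\sigma_0|=O(r^q)$.

Fix a real Schwartz function $\zeta$ with $\hat\zeta=1$ on $[-2,2]$, and write $\zeta_\lambda(z)=\lambda\zeta(\lambda z)$. Taylor's formula and the vanishing moments give
\begin{equation}\label{eq:lowpass}
\|\sigma_0*\zeta_\lambda\|\le\frac{\lambda^q\|\zeta^{(q)}\|_1}{q!}\int|z|^qd|\sigma_0|=O(N^{-2}).
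\end{equation}
The measure $\sigma=\sigma_0-\sigma_0*\zeta_\lambda$ satisfies
\begin{equation}\label{eq:sigma}
\begin{gathered}
\hat\sigma=0\text{ on }[-2\lambda,2\lambda],\\
\int(1+|z|)\,d|\sigma|=O(r^q/\lambda)=O(\lambda^{-3/2}).
\end{gathered}
\end{equation}
Put $\nu^\mu=\gamma+\mu\sigma$. Let $G(\mu)=\langle F;(\nu_t)\rangle$, with $\nu_t=\nu^\mu$ for $t\in H$ and $\nu_t=\gamma$ otherwise. This is a real polynomial in $\mu$.

\emph{Step 3: a bound on an interval.} Let $0\le\mu\le\lambda^4$. By \eqref{eq:lowpass}, $\nu^\mu$ is within $O(N^{-2})$ of $(1-\mu Q)\gamma+\mu\gamma_r$. The latter has total mass one, and its negative part has mass at most
\[
\int(\mu Q-1)_+\,d\gamma\le\int|\lambda^4Q|^q\,d\gamma=O(N^{-2}).
\]
Thus $\|\nu^\mu\|\le1+O(N^{-2})$, and
\begin{equation}\label{eq:interval}
|G(\mu)|\le3\qquad(0\le\mu\le\lambda^4).
\end{equation}

\emph{Step 4: a bound on a disc.} Let $\mu$ be complex with $|\mu|\le\lambda^4$. We show that $\nu=\nu^\mu$ is $\delta$-tame for $\delta=\lambda^3$. By \eqref{eq:sigma}, $\|\nu\|\le2$. If $|m|\le\lambda$, then $\alpha=\gamma$ works, again by \eqref{eq:sigma}. If $|m|>\lambda$, let $\delta_0$ be the point mass at zero and take
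\[
\alpha=\hat\nu(m)\delta_0+\big(\nu-\hat\nu(m)\delta_0\big)*\big(e^{-imz}\zeta_\delta(z)\big).
\]
Its transform equals $\hat\nu$ on $[m-\delta,m+\delta]$. The convolution has density
\[
e^{-imz}\int e^{imz'}\big[\zeta_\delta(z-z')-\zeta_\delta(z)\big]\,d\nu(z'),
\]
whose norm is at most $\delta\|\zeta'\|_1\int|z'|\,d|\nu|=O(\delta)$. Therefore
\[
\|\alpha\|\le e^{-\lambda^2/2}+O(\lambda^{5/2})+O(\lambda^3)\le1 .
\]
Lemma~\ref{lem:product} now gives $|G(\mu)|\le e^B$ for $|\mu|\le\lambda^4$, where
\[
1\le B=O\big(N^{1/2-2\vartheta+6\eta}\ln^5N\big).
\]

\emph{Step 5: the derivative at zero.} Truncate $G$ at degree $\lceil2B\rceil$. By Cauchy's estimates, the error for $|\mu|\le\lambda^4/2$ is at most $e^B2^{-2B}\le1$. By \eqref{eq:interval}, the truncated polynomial is bounded by $4$ on $[0,\lambda^4/2]$. Markov's inequality for polynomials yields
\begin{equation}
|G'(0)|\le\frac{16\lceil2B\rceil^2}{\lambda^4}=O\big(N^{1-2\vartheta}\ln^{10}N\big).
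\end{equation}
On the other hand, differentiating the product and using \eqref{eq:PF} and \eqref{eq:lowpass} gives
\begin{multline*}
G'(0)=\sum_{t\in H}(P_t-P_\varnothing)\\
-\E\Big[F(g)\sum_{t\in H}\big(Q(g\cdot e_t)-1\big)\Big]+O(1).
\end{multline*}
The variables $Q(g\cdot e_t)-1$ are independent, with mean zero and variance $O(1/\lambda)$. By the Cauchy--Schwarz inequality, the expectation is $O(\sqrt{N/\lambda})=o(N)$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{The Exponent of the Total Time to Solution}

The cost in $K$ depends on the bank, since a bank of nearly identical templates is easy to search. We model a bank with no exploitable structure by
\begin{equation}\label{eq:bank}
h_a(k)=\rho_0\,Y_{a,k}/\sqrt N,
\end{equation}
with independent standard complex Gaussians $Y_{a,k}$, accessed by queries. The pair $(a_*,t_*)$ is uniform, and $d=h_{a_*,t_*}+n$.

\begin{theorem}\label{thm:tts}
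Fix $\kappa\ge0$. Let $K=N^{\kappa+o(1)}$ and $48\ln(KN)\le\rho_0^2\le N^{o(1)}$. For the bank \eqref{eq:bank},
\begin{equation}
\mathrm{TTS}_{\rm q}=\sqrt K\,N^{3/4+o(1)},\qquad\mathrm{TTS}_{\rm c}=KN^{1+o(1)} .
\end{equation}
The scaling exponent therefore tends to $(2\kappa+3)/(4\kappa+4)$.
\end{theorem}

\begin{proof}
\emph{Upper bounds.} With probability $1-o(1)$, all $|Y_{a,k}|^2\le2\ln(KN)$, and \eqref{eq:LambdaSNR} allows $\Lambda=N^{o(1)}$. Theorem~\ref{thm:upper} and the classical FFT then sample the posterior at the stated costs. It remains to check that a posterior sample is correct.

Let $v=h_{a,t}-h_{a_*,t_*}$ for a wrong pair $(a,t)$. If $a\ne a_*$, then $\|v\|^2$ is $2\rho_0^2/N$ times a sum of $N$ independent unit exponential variables. If $a=a_*$, then
\[
\|v\|^2=\frac{\rho_0^2}N\sum_k|1-\omega^{k(t-t_*)}|^2\,|Y_{a,k}|^2 .
\]
The weights have mean $2$ and are at most $4$, so at least $N/3$ of them are at least $1$. By Chernoff's bound, all wrong pairs satisfy $\|v\|^2\ge\rho_0^2/6$, except with probability $KNe^{-\Omega(N)}$.

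The posterior weight of $(a,t)$ is at most $e^{[\ell(a,t)-\ell(a_*,t_*)]/2}$, whose mean over the noise is $e^{-\|v\|^2/4}$. The expected weight of all wrong pairs is thus at most $KNe^{-\rho_0^2/24}+o(1)=o(1)$.

\emph{Conditioning on the data.} For the lower bounds we give $d$ to the algorithm for free. Put $b=\rho_0/\sqrt N$. The vector $d$ is independent of $(a_*,t_*)$. Given $d$ and this pair, the rows $Y_a$ with $a\ne a_*$ are pure noise. The entries of row $a_*$ are independent Gaussians of variance $1/(1+b^2)$ and mean
\[
h'(k)\,\omega^{kt_*},\qquad h'(k)=b\,d_k/(1+b^2).
\]
Replacing this variance by one changes the law by relative entropy $O(Nb^4)=o(1)$. With probability $1-o(1)$, all $|d_k|^2\le4\ln N$, so that
\begin{equation}\label{eq:hprime}
|h'(k)|^2\le4\rho_0^2\ln N/N=N^{-1+o(1)} .
\end{equation}
We may therefore assume that the input consists of $K$ noise rows, one of which contains a shifted copy of a known waveform obeying \eqref{eq:hprime}. The algorithm makes $T$ queries and succeeds with probability at least $0.8$. By the \emph{null input} we mean $K$ noise rows with no signal.

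\emph{Classical lower bound.} Consider the relative entropy of the null transcript with respect to the transcript with a signal at $(a,t)$. By the chain rule, it is at most $\max_k|h'(k)|^2$ times the expected number of null queries to row $a$. Its average over $(a,t)$ is at most $4T\rho_0^2\ln N/(KN)$. On the null input, the output equals $(a,t)$ with average probability at most $1/(KN)$. Pinsker's inequality gives $T=\Omega(KN/(\rho_0^2\ln N))$.

\emph{Quantum lower bound.} If $K<1000$, reveal $a_*$ and apply Theorem~\ref{thm:lower} to the parity of the time. Otherwise, we convert the algorithm into a detector for one row with $O(T/\sqrt K)$ queries. We use the adversary method \cite{hls}, keeping track of query weights as in \cite{yolcu}.

Choose $a$ uniformly, and fix $d$ and noise in all other rows. For a digitized content $X$ of row $a$, let $\psi_i^X$ be the state before query $i$, with measurements deferred. Let $\Pi_a$ project onto queries to this row. Put $m(X)=\sum_{i=1}^T\|\Pi_a\psi_i^X\|^2$, and let $r(X)$ be the probability that the output template is $a$. Define a partial Boolean function by
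\[
\varphi(X)=\begin{cases}0&\text{if }r(X)\le0.1\text{ and }m(X)\le100T/K,\\1&\text{if }r(X)\ge0.5.\end{cases}
\]
On the null input, $\E m\le T/K$ and $\E r\le1/K$, so $\varphi=0$ with probability at least $0.98$. With a signal in row $a$, $\E r\ge0.8$, so $\varphi=1$ with probability at least $0.6$. These averages include the fixed choices.

Let $\Gamma$ be a real matrix indexed by $\varphi^{-1}(0)\times\varphi^{-1}(1)$, and let $\Gamma_k$ retain the entries with $X_k\ne X'_k$. The bounded-error quantum query complexity of $\varphi$ is of the order of the largest $\|\Gamma\|$ subject to $\|\Gamma_k\|\le1$ for all $k$ \cite{lmrss}. For such a matrix, with top singular vectors $u,v$, consider
\[
\Sigma_i=\sum_{X,X'}\Gamma_{XX'}u_Xv_{X'}\langle\psi_i^X|\psi_i^{X'}\rangle .
\]
Initially this equals $\|\Gamma\|$. Only queries to entries where $X$ and $X'$ differ can change it. Splitting by the queried entry and using $\|\Gamma_k\|\le1$, query $i$ changes it by at most
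\[
2\Big(\sum_Xu_X^2\|\Pi_a\psi_i^X\|^2\Big)^{1/2}\Big(\sum_{X'}v_{X'}^2\|\Pi_a\psi_i^{X'}\|^2\Big)^{1/2}.
\]
By the Cauchy--Schwarz inequality, the total change is at most $2\sqrt{(100T/K)\,T}=20T/\sqrt K$.

At the end, split each state according to whether the output template is $a$. Let $r_0\le0.1$ and $r_1\ge0.5$ be the averages of $r$ with weights $u_X^2$ and $v_{X'}^2$. The final value has modulus at most
\[
\big(\sqrt{r_0r_1}+\sqrt{(1-r_0)(1-r_1)}\big)\|\Gamma\|\le0.9\,\|\Gamma\| .
\]
Hence $\|\Gamma\|\le200T/\sqrt K$.

So $\varphi$ can be computed with error $0.01$ using $O(T/\sqrt K)$ queries. On average over the fixed choices, this algorithm accepts noise with probability at most $0.03$ and a signal with probability at least $0.59$. By \eqref{eq:hprime} and Theorem~\ref{thm:lower}, this requires $T/\sqrt K=\Omega(N^{3/4-\vartheta})$ for every $\vartheta>0$.
\end{proof}

Since a posterior sample identifies the source in this model, the lower bound also applies to posterior sampling. The factor $\sqrt K N^{3/4}$ in Theorem~\ref{thm:upper} therefore cannot be improved by any power of $N$ or $K$. Table~\ref{tab:exponents} compares the resulting exponents.

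\begin{table}[t]
\caption{\label{tab:exponents}Cost up to factors $N^{o(1)}$, and TTS exponent, for the bank \eqref{eq:bank}. The second row counts the construction of the likelihood table, which the fits in \cite{escrig} exclude.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Method&Cost&$K=1$&$K=N$&$K=N^2$\\\hline
Classical FFT&$KN$&$1$&$1$&$1$\\
Full table \cite{escrig}&$KN$&$1$&$1$&$1$\\
Search \cite{gao,miyamoto22}&$\sqrt KN$&$1$&$3/4$&$2/3$\\
This work (optimal)&$\sqrt KN^{3/4}$&$3/4$&$5/8$&$7/12$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{\label{sec:conclusions}Conclusions and Outlook}

We have proved a polynomial quantum advantage for GW parameter estimation that includes the evaluation of the likelihood. It improves the earlier cost $\sqrt K N$ by a factor $N^{1/4}$, and it produces the whole posterior as a quantum state. The same gain is available in each step of a time-marginalized quantum Metropolis walk. The lower bound shows that a full quadratic speedup over the FFT is impossible, even for one known waveform.

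These results are asymptotic. The gate count assumes random access to a quantum memory with $N$ sites, although the query count does not. At present data lengths and SNRs, the factor $L^{9/4}$ and the logarithms outweigh the gain $N^{1/4}$, and we claim no advantage for current pipelines.

The results also concern global inference, in which the coalescence time ranges over the whole segment. Once a good reference waveform and time are known, classical relative binning \cite{zackay} reduces the effective value of $N$. Likewise, the lower bounds in $K$ are for unstructured banks, whereas physical banks have correlations that classical methods can exploit \cite{kacanja}. Theorem~\ref{thm:upper} and Theorem~\ref{thm:lower} apply to physical broadband waveforms as they stand.

Natural next steps are to find the best dependence on the SNR, to decide whether a large quantum memory is necessary to beat the FFT, and to drive further parameters, such as post-Newtonian phase coefficients, with the same Fourier module.

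\end{document}
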